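\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{fact}[equation]{Fact}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{obs}[equation]{Observation}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\nats}{\mathbb{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\Psh}{\mathsf{Psh}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\sCat}{\mathsf{sCat}}
\newcommand{\inc}{\mathrm{inc}}

\title{Density of cubes by concatenation of homotopies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

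\begin{abstract}
We give a short proof of Campion's theorem that the bipointed retracts of Gray cubes are closed under wedge sums and suspensions, so that they include every object of Joyal's category $\Theta$ and the cubes are dense in $(\infty,\infty)$-categories. A cube has a directed homotopy from its first vertex to the identity, and another from the identity to its last vertex. Each of the two splittings required is a concatenation with these homotopies, and is verified by the unit law for concatenation.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Weak $(\infty,\infty)$-categories can be defined as presheaves of spaces on Joyal's category $\Theta$ subject to Segal and completeness conditions \cite{rezk}. For work with the Gray tensor product $\otimes$, a better supply of test objects is the full subcategory $\square$ of strict $\omega$-categories on the \emph{cubes} $\square^n = I^{\otimes n}$, where $I$ is the arrow category. Campion \cite{campion} proved that $\square$ is dense in $(\infty,\infty)$-categories, extending a two-dimensional result of Campbell and Maehara. His characterization of the weak Gray tensor product \cite{campion-gray} rests on this theorem.

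Density holds because each object of $\Theta$ is a retract of a cube. As these objects are built from the point by wedge sums and suspensions, the substance lies in two statements about strict $\omega$-categories: $\square^m \vee \square^n$ is a retract of $\square^{m+n}$, and $\Sigma\square^n$ is a retract of $\square^{n+1}$. The purpose of this note is to simplify their proofs.

In \cite{campion} each statement has its own induction. The one for wedge sums passes through an intermediate pushout and a dual argument. The one for suspensions computes a hom-category in a pushout of $\omega$-categories, with the help of a full faithfulness lemma proved by means of Steiner complexes. Gepner and Heine \cite[\S 2.7]{gh} have since proved the analogous statements for orientals. Masuda \cite[\S A.3]{masuda} treats both families: he constructs splittings for orientals at the level of augmented directed chain complexes, and shows that each oriental is a retract of a cube. In a related direction, Keidar and Neuhauser \cite{kn} model $(\infty,\infty)$-categories on the larger site of lax grids.

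We keep Campion's reduction, but obtain both splittings from one construction. Call a map $X \otimes I \to Z$ a \emph{homotopy}. Homotopies can be concatenated. More generally, a homotopy $h$ can be concatenated with a map $f : X \otimes Y \to Z$ at any object of $Y$ which receives no nontrivial cell, giving a new map $h * f : X \otimes Y \to Z$. This operation is strictly unital. A cube $X$ has homotopies $l : \const_0 \Rightarrow \id_X$ and $r : \id_X \Rightarrow \const_1$, and the two splittings are given by
\begin{align*}
\rho &= (j_X\, r) * (j_Y\, p_Y) : X \otimes Y \to X \vee Y, \\
\sigma &= (i_0\, l) * \bigl(\id * (i_1\, r)\bigr) : X \otimes I \to X \otimes I.
\end{align*}
Here $j_X,j_Y$ include the wedge summands, $p_Y$ is the projection, and $i_0,i_1$ include the ends of the cylinder. By the unit law, $\rho$ is a retraction and $\sigma$ descends to a section of $X \otimes I \to \Sigma X$. The only induction on dimension left is the two-line construction of $l$ and $r$. No hom-category of a pushout has to be computed, and no chain complexes or orientals appear. Apart from the biclosed structure and the cylinder formula for $\Sigma$, both also quoted in \cite{campion}, we use only that a cube is generated by its faces and that $\min$ and $\max$ define maps $\square^2 \to I$.

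Section~\ref{sec:prelim} states these standard facts. Section~\ref{sec:main} states the two theorems and derives their consequences, density included. The proofs take up Sections~\ref{sec:concat}--\ref{sec:susp}.

\subsection{Notation}\label{subsec:notation}
The 1-category of strict $\omega$-categories is $\sCat_\omega$, and its terminal object is $\square^0$. A map is \emph{constant} if it factors through $\square^0$, and $\const_z$ is the constant map with value $z$. A cell of any dimension \emph{runs from $x$ to $y$} if these objects are its $0$-source and $0$-target. It is \emph{trivial} if it is an object or an iterated identity of one. The full subcategory $\widetilde\square \subset \sCat_\omega$ consists of the retracts of cubes; it is the idempotent completion of $\square$.

Presheaves take values in spaces. A functor $\mathcal A \to \mathcal C$ is \emph{dense} when its nerve $\mathcal C \to \Psh(\mathcal A)$ is fully faithful. As in \cite{campion}, $\Cat_\omega^\inc \subset \Psh(\Theta)$ is the full subcategory of presheaves satisfying the Segal condition, and $\Cat_\omega \subset \Cat_\omega^\inc$ is that of the Rezk-complete ones. Their reflective subcategories of $N$-categories are $\Cat_N^\inc$ and $\Cat_N$. The cellular nerve makes $\sCat_\omega$ a full subcategory of $\Cat_\omega^\inc$ \cite[Thm.~1.12]{berger-nerve}. Cubes and their retracts are gaunt, and so lie in $\Cat_\omega$ (cf.\ \cite{bsp}).

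\subsection{Acknowledgements}
The statements in Section~\ref{sec:main}, and the reduction to wedge sums and suspensions, are Campion's. For $X = I$ the map $\sigma$ is the elementary folding operation of Al-Agl, Brown and Steiner \cite[Def.~3.1]{abs}, which goes back to Brown and Higgins \cite{bh}. Iterating it also makes two opposite faces of a cube constant, and retracts a cube onto a globe \cite[Props.~3.2 and 3.3]{abs}. The methods of \cite{kn} draw on the same source. Homotopies between a constant map and the identity are familiar from the study of orientals, for instance as Burroni's expansions \cite{alm}. Growing a whisker at a base point is a device from classical homotopy theory. Our contribution is to fold along a contraction of all of $X$ at once, and to use a whisker so that the same operation handles wedge sums.

\section{The structure of $\Theta$ and of the cubes}\label{sec:prelim}
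This section recalls how $\Theta$ is built, and lists the three facts about the Gray tensor product on which the proof depends.

\begin{Def}
A \emph{bipointed} $\omega$-category has two chosen objects, always written $0$ and $1$, and bipointed maps preserve them. The \emph{wedge sum} $X \vee Y$ is the pushout in $\sCat_\omega$ that glues $1 \in X$ to $0 \in Y$. It has structure maps $j_X, j_Y$ and is bipointed by $j_X(0), j_Y(1)$. The \emph{suspension} $\Sigma X$ of an $\omega$-category $X$ has objects $0$ and $1$, with $\Hom(0,1) = X$ and no other nontrivial cells. Wedge sums are functorial in bipointed maps, and $\Sigma$ takes arbitrary maps to bipointed ones.
\end{Def}

\begin{Def}[cf.\ \cite{berger-wreath}]\label{def:theta}
The objects of the full subcategory $\Theta \subset \sCat_\omega$, with their natural bipointings, are generated by the following rule: if $k \geq 0$ and $\theta_1,\dots,\theta_k \in \Theta$, then $\Sigma\theta_1 \vee \dots \vee \Sigma\theta_k \in \Theta$. The empty wedge sum is $\square^0$.
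\end{Def}

\begin{fact}[{\cite[\S 10]{abs}, \cite[App.~A]{am}}]\label{fact:gray}
The Gray tensor product is a monoidal structure on $\sCat_\omega$ with unit $\square^0$, and it preserves colimits in each variable.
\end{fact}

Since the unit is terminal, there are projections $p_X : X \otimes Y \to X$ and $p_Y : X \otimes Y \to Y$. An object $y \in Y$ gives a map $i_y = \id_X \otimes \{y\} : X \to X \otimes Y$. A tensor product of bipointed objects is bipointed by $(0,0)$ and $(1,1)$. Starting from $I = \{0 \to 1\}$, this bipoints every cube.

\begin{fact}[{\cite[Thms.~1.3 and 1.7, Ex.~1.6]{abs}}]\label{fact:cube}
The objects of $\square^n$ are the elements of the poset $\{0,1\}^n$. Every cell of $\square^n$ is a composite of faces, and each face runs from its least vertex to its greatest. There are maps $\min, \max : I \otimes I \to I$ acting on objects as their names indicate.
\end{fact}

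\begin{obs}\label{obs:increase}
Every nontrivial cell of $\square^n$ runs from a vertex to a strictly greater one. Indeed, the cells which are trivial or have this property include the faces, and are closed under identities and composition.
\end{obs}

\begin{fact}[{\cite[Cor.~B.6.6]{am}}]\label{fact:susp}
For each $X \in \sCat_\omega$ there is a map $q : X \otimes I \to \Sigma X$, with $q i_0 = \const_0$ and $q i_1 = \const_1$, which exhibits $\Sigma X$ as the pushout\footnote{We orient $\otimes$ as in \cite{abs}. The formula is also found with $I$ on the left, and with either the reversed tensor product or a dual of $X$. These forms are equivalent, because reversing the even-dimensional cells fixes $I$ and reverses the order of tensor factors \cite[App.~A]{am}. The cubes are the same for both orientations of $\otimes$.}
\[
\Sigma X = (X \otimes I) \cup_{X \otimes \{0,1\}} \{0,1\}.
\]
\end{fact}

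\section{The main theorem}\label{sec:main}
Here are the two results to be proved. Everything else in this section is a formal consequence of them.

\begin{thm}\label{thm:wedge}
For all $m,n \in \nats$, the wedge sum $\square^m \vee \square^n$ is a bipointed retract of $\square^{m+n}$.
\end{thm}

\begin{thm}\label{thm:susp}
For all $n \in \nats$, the suspension $\Sigma\square^n$ is a bipointed retract of $\square^{n+1}$.
\end{thm}

\begin{cor}\label{cor:main}
The bipointed retracts of cubes are closed under wedge sums and suspensions. They include every naturally bipointed object of $\Theta$. In particular, $\Theta \subseteq \widetilde\square$.
\end{cor}
\begin{proof}
If $X$ and $Y$ are bipointed retracts of $\square^m$ and $\square^n$, then functoriality makes $X \vee Y$ and $\Sigma X$ bipointed retracts of $\square^m \vee \square^n$ and $\Sigma\square^m$. The two theorems now give the first claim, and the rest follows from Definition~\ref{def:theta}.
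\end{proof}

\subsection{Consequences for weak $(\infty,N)$-categories}

\begin{cor}\label{cor:dense}
Both $\square$ and $\widetilde\square$ are dense in each of $\sCat_\omega$, $\Cat_\omega^\inc$ and $\Cat_\omega$.
\end{cor}
\begin{proof}
Corollary~\ref{cor:main} gives a fully faithful functor $u : \Theta \to \widetilde\square$, so the right Kan extension $u_* : \Psh(\Theta) \to \Psh(\widetilde\square)$ is fully faithful. The presheaf represented by $A \in \widetilde\square$ restricts along $u$ to the cellular nerve of $A$. Hence $(u_* Z)(A) \simeq \Map_{\Psh(\Theta)}(A,Z)$, naturally in $A$ and $Z$. Thus $u_*$ is the nerve of $\widetilde\square \subset \Psh(\Theta)$, and it remains fully faithful on each of the three full subcategories in the statement. The claim for $\square$ follows because restriction $\Psh(\widetilde\square) \to \Psh(\square)$ is an equivalence \cite[Prop.~5.1.4.9]{htt}.
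\end{proof}

\begin{cor}
For $N \in \nats \cup \{\omega\}$, the functors $\square \to \Cat_N^\inc$ and $\square \to \Cat_N$ obtained by applying the reflections are dense.
\end{cor}
\begin{proof}
If $L$ is the reflection and $Z$ is an $N$-category, then $\Map(L\square^n, Z) \simeq \Map(\square^n, Z)$. So these nerves are restrictions to full subcategories of those in Corollary~\ref{cor:dense}.
\end{proof}

\section{Concatenation}\label{sec:concat}
We now define the operation used in both proofs, and apply it to contract the cubes.

Given $f : X \otimes Y \to Z$ and an object $y \in Y$, put $f_y = f i_y : X \to Z$. A map $h : X \otimes I \to Z$ is called a \emph{homotopy} $h_0 \Rightarrow h_1$. It is \emph{stationary} if it factors through $p_X$; for example, a constant map is stationary.

Suppose that $0 \in Y$ is \emph{minimal}, meaning that no nontrivial cell runs to $0$. By Observation~\ref{obs:increase}, this holds when $Y$ is a cube, and in particular when $Y = I$. The wedge sum $I \vee Y$ is obtained by attaching an arrow $e : 0' \to j_Y(0)$ to $Y$. Define
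\[
w : Y \to I \vee Y
\]
on objects by $w(0) = 0'$ and $w(y) = j_Y(y)$ for $y \neq 0$, and on nontrivial cells by
\[
w(\alpha) =
\begin{cases}
j_Y(\alpha) \circ_0 e & \text{if $\alpha$ runs from $0$,} \\
j_Y(\alpha) & \text{otherwise.}
\end{cases}
\]
This is an $\omega$-functor. Indeed, on a hom-category $\Hom(y,y')$ with $y' \neq 0$ it is $j_Y$, followed by whiskering with $e$ if $y = 0$. The other hom-categories contain no nontrivial cells. Finally, $w$ preserves $\circ_0$ by associativity, since in a composite $\beta \circ_0 \alpha$ of nontrivial cells only $\alpha$ can run from $0$.

\begin{Def}\label{def:concat}
Let $0 \in Y$ be minimal, and let $h : X \otimes I \to Z$ and $f : X \otimes Y \to Z$ satisfy $h_1 = f_0$. Using Fact~\ref{fact:gray}, we define their \emph{concatenation} $h * f$ as the composite
\[
X \otimes Y \xrightarrow{\ \id_X \otimes w\ } X \otimes (I \vee Y) = (X \otimes I) \cup_X (X \otimes Y) \xrightarrow{\ (h,f)\ } Z.
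\]
\end{Def}

For $Y = I$, the map $w$ picks out the composite arrow of $I \vee I$, and $h * f$ is the usual composite homotopy $h_0 \Rightarrow f_1$.

\begin{lem}\label{lem:rules}
Concatenation obeys the following rules.
\begin{enumerate}
\item \emph{Ends.} $(h*f)_0 = h_0$, and $(h*f)_y = f_y$ for $y \neq 0$.
\item \emph{Naturality.} For $g : Z \to Z'$ and $v : X' \to X$,
\[
g\,(h*f)\,(v \otimes \id_Y) = \bigl(g\,h\,(v \otimes \id_I)\bigr) * \bigl(g\,f\,(v \otimes \id_Y)\bigr).
\]
\item \emph{Units.} If $h$ is stationary, then $h*f = f$. If $Y = I$ and $f$ is stationary, then $h*f = h$.
\end{enumerate}
\end{lem}
\begin{proof}
Rules (1) and (2) are read off from the definition. For (3), let $c : I \vee Y \to Y$ collapse $e$, so that $cw = \id_Y$. If $h$ is stationary, then $h = f_0\, p_X$. Hence $(h,f) = f\,(\id_X \otimes c)$, and $h * f = f\,(\id_X \otimes cw) = f$. For the other unit law, collapse the second summand of $I \vee I$ instead.
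\end{proof}

\begin{lem}\label{lem:contract}
Every cube $X$ admits homotopies $l : \const_0 \Rightarrow \id_X$ and $r : \id_X \Rightarrow \const_1$.
\end{lem}
\begin{proof}
For $\square^0$, take the unique map $I \to \square^0$. Given $l$ and $r$ for $X$, the following serve for $X \otimes I$:
\begin{align*}
\bigl(i_0\, l\, (p_X \otimes \id_I)\bigr) * (\id_X \otimes {\min}) &: \ \const_{(0,0)} \Rightarrow i_0\, p_X \Rightarrow \id_{X \otimes I}, \\
(\id_X \otimes {\max}) * \bigl(i_1\, r\, (p_X \otimes \id_I)\bigr) &: \ \id_{X \otimes I} \Rightarrow i_1\, p_X \Rightarrow \const_{(1,1)}. \qedhere
\end{align*}
\end{proof}

\section{Wedge sums}\label{sec:wedge}
To retract $X \otimes Y$ onto $X \vee Y$, we contract $X$ to its last vertex along the whisker $e$, and then project to $Y$.

\begin{proof}[Proof of Theorem~\ref{thm:wedge}]
Let $X = \square^m$ and $Y = \square^n$. The maps $i_0 : X \to X \otimes Y$ and $\{1\} \otimes \id_Y : Y \to X \otimes Y$ agree at the wedge point, so they define a bipointed map $\iota : X \vee Y \to X \otimes Y$. Take $r : \id_X \Rightarrow \const_1$ from Lemma~\ref{lem:contract}. Both $(j_X\, r)_1$ and $(j_Y\, p_Y)_0$ are constant at the wedge point, so we may form
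\[
\rho = (j_X\, r) * (j_Y\, p_Y) : X \otimes Y \to X \vee Y.
\]
On the first summand, Lemma~\ref{lem:rules}(1) gives $\rho\, i_0 = j_X\, r_0 = j_X$. For the second, note that $r\,(\{1\} \otimes \id_I) : I \to X$ picks out an arrow from $1$ to $1$, and so is constant by Observation~\ref{obs:increase}. Lemma~\ref{lem:rules}(2) and (3) then give
\[
\rho\,(\{1\} \otimes \id_Y) = \bigl(j_X\, r\,(\{1\} \otimes \id_I)\bigr) * j_Y = j_Y.
\]
Therefore $\rho\iota = \id$. This equation also shows that $\rho$ is bipointed, because $\iota$ is.
\end{proof}

\section{Suspensions}\label{sec:susp}
To split the quotient map $q$ of Fact~\ref{fact:susp}, we cap each end of the cylinder with a contraction. The map $q$ collapses both caps.

\begin{proof}[Proof of Theorem~\ref{thm:susp}]
Let $X = \square^n$, and take $l$ and $r$ from Lemma~\ref{lem:contract}. The identity of $X \otimes I$ is a homotopy $i_0 \Rightarrow i_1$, so we may form
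\[
\sigma = (i_0\, l) * \bigl(\id_{X \otimes I} * (i_1\, r)\bigr) : \ \const_{(0,0)} \Rightarrow i_0 \Rightarrow i_1 \Rightarrow \const_{(1,1)}.
\]
The ends of $\sigma$ are constant. By Fact~\ref{fact:susp}, $\sigma = \phi q$ for a bipointed map $\phi : \Sigma X \to X \otimes I$. Since $q i_0$ and $q i_1$ are constant, Lemma~\ref{lem:rules}(2) and (3) give
\[
q \phi q = q\sigma = (q\, i_0\, l) * \bigl(q * (q\, i_1\, r)\bigr) = q.
\]
The map $q\phi$ also fixes $0$ and $1$, so $q\phi = \id_{\Sigma X}$ by the universal property of the pushout.
\end{proof}

\begin{rmk}
These arguments are not special to cubes. The second splits $q$ for any bipointed $X$ admitting $l$ and $r$. The first splits $\iota$ whenever $0 \in Y$ is minimal and $X$ admits an $r$ that is constant on $\{1\} \otimes I$. Some hypothesis on $X$ is necessary: if $X$ is discrete with two objects, then $q$ maps two disjoint arrows onto two parallel arrows, and has no section.
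\end{rmk}

\end{document}
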